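# Approximate minimum triangle partitions: a short proof, and the factor 3/2

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\rho$ be the minimum number of triangles in a partition of a simple $n$-gon, with Steiner points allowed. Da Fonseca recently proved that Steiner points save at most half of the triangles, and gave a $5/3$-approximation for $\rho$ in $O(n^{12})$ time. We give a short proof of both results. It uses an angle sum, Euler's formula, and the textbook dynamic program for triangulating a polygon. The same proof gives the factor $3/2$ in $O(n^{12})$ time and the factor $5/3$ in $O(n^6)$ time.

## 1. Introduction

Let $P$ be a simple polygon with vertex set $V$, and let $n=|V|$. Vertices may be collinear, but no vertex has angle $\pi$. A *partition* of $P$ is a finite set of triangles with disjoint interiors and union $P$. Triangle corners that are not in $V$ are *Steiner points*. Let $\rho$ be the minimum size of a partition.

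The *graph* of a partition is the plane graph whose nodes are the triangle corners and whose edges are the pieces into which the nodes cut the triangle sides. Every vertex of $P$ is a node, since its angle is not a multiple of $\pi$. We reserve the word "vertex" for the elements of $V$.

A *line system* $\mathcal L$ assigns to each vertex $v$ a finite set $L_v$ of lines through $v$. A *candidate* is a point of $P\setminus V$ that lies on two distinct lines of $\bigcup_v L_v$. A partition is *admissible* if

1. every Steiner point is a candidate, and
2. every Steiner point $p$ in the interior of $P$ has a *link*, that is, an edge $pv$ of the graph, with $v\in V$, that lies on a line of $L_v$.

Let $\rho_{\mathcal L}$ be the minimum size of an admissible partition. We use three line systems and name their optima as follows.

- $\rho_0$: every $L_v$ is empty, so there are no Steiner points.
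- $\rho_e$: $L_v$ consists of the lines of the two edges of $P$ at $v$.
- $\rho_\star$: $L_v$ consists of all lines through $v$ and another vertex. The admissible partitions are then the class $\Pi_\star$ of [3].

Clearly $\rho\le\rho_\star\le\rho_e\le\rho_0$.

### Previous results

Asano, Asano and Pinter [1] computed $\rho_0$ in $O(n^3)$ time. The complexity of computing $\rho$ is open. Kleist and Scherzer [5] showed that any triangulation is a 3-approximation, and that optimal partitions may need irrational coordinates.

The best previous results are due to da Fonseca [3]:

- $\rho_0\le2\rho-2$ unless $P$ is a triangle, and this is tight.
- $\rho_\star\le(5\rho-2)/3$.
- A partition with at most $\rho_\star$ triangles can be computed in $O(n^{12})$ time.

### What is new

**Theorem 1.** *For every simple polygon $P$:*

*(a) $\rho_0\le2\rho-2$, unless $P$ is a triangle;*

*(b) $\rho_\star\le(3\rho-1)/2$;*

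*(c) $\rho_e\le(5\rho-2)/3$.*

**Theorem 2.** *Partitions with at most $\rho_0$, $\rho_e$ and $\rho_\star$ triangles can be computed on a real RAM in time $O(n^3)$, $O(n^6)$ and $O(n^{12})$, respectively. Their Steiner points are candidates of the respective line system.*

Since $(3\rho-1)/2\le(5\rho-2)/3$ for $\rho\ge1$, these theorems contain the bounds and the running time of [3] listed above. Parts (b) and (c) are new. They give a **3/2-approximation in $O(n^{12})$ time** and a **5/3-approximation in $O(n^6)$ time**. Section 4 also recovers the refined form of (a) stated in [3], and the tightness of (a).

The proof is simpler than that of [3] in three ways.

- One application of Euler's formula replaces the corner count, the classification of rays and the charging argument.
- We keep a Steiner point only when it is tied to at least three vertices. All faces are then simple polygons, so no triangulation lemma for regions with slits is needed.
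- The algorithm is the classical interval recurrence [4, 6], run on one explicit list of points. It needs neither Knuth's generalization of Dijkstra's algorithm nor dual spanning trees.

Several ideas come from [3]: candidates and links, rebuilding an optimal partition along its chords and some of its Steiner points, and certifying the output by winding numbers. Lemma 3 is a form of the angle identity of [3], attributed there to [5]. Mulzer and Rote [7, Appendix B] observed that, for a simple polygon, the classical recurrence needs only orientation tests.

We use no result of these papers as a black box. Besides Euler's formula, we use two textbook facts. A simple $k$-gon can be triangulated into $k-2$ triangles. Every face of a 2-connected plane graph is bounded by a cycle [2, Section 4.2].

## 2. Proof of Theorem 1

### The angle sum

A *subdivision* of $P$ is a plane straight-line graph $H$ with outer boundary $\partial P$ whose bounded faces are simple polygons. An angle of a bounded face is *flat* if it equals $\pi$. A vertex of $P$ has at most one flat angle, and it is *absorbed* in $H$ if it has one. Let $\mu(H)$ be the number of absorbed vertices.

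For a node $p\notin V$, let $w(p)\pi$ be the sum of the non-flat angles of bounded faces at $p$. Thus $w(p)\le2$.

**Lemma 3.** *Triangulating every bounded face of $H$, using only its non-flat corners, gives a partition of size*
$$n-2-\mu(H)+\sum_{p\notin V}w(p).$$

*Proof.* A face with $k$ non-flat angles is a simple $k$-gon. It gives $k-2$ triangles, and its non-flat angles sum to $(k-2)\pi$. So the size of the partition is the sum of all non-flat angles, divided by $\pi$. The non-flat angles at the vertices of $P$ sum to $(n-2-\mu(H))\pi$. ∎

Fix an optimal partition, and let $G$ be its graph. Then $G$ is a connected subdivision with $\rho$ bounded faces.

An interior Steiner point is a corner of some triangle, so it has at most one flat angle. Call it a *T-junction* if it has one, and *full* otherwise. Full points have $w=2$. T-junctions and Steiner points on $\partial P$ have $w=1$. Let $s$ be the number of Steiner points and $f$ the number of full points. Lemma 3 gives
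$$\rho=n-2-\mu(G)+s+f.\tag{1}$$

### Runs

Let $j$ be the number of T-junctions. The graph $G$ has equally many nodes and edges on $\partial P$, and it has $j+f$ other nodes. By Euler's formula, it has $\rho-1+j+f$ edges not on $\partial P$.

At each T-junction, glue together the two edges that bound its flat angle. These $j$ gluings merge the edges not on $\partial P$ into straight segments, which we call *runs*. Hence
$$\text{there are exactly }\rho-1+f\text{ runs.}\tag{2}$$

The only nodes in the relative interior of a run are T-junctions, and each T-junction is interior to just one run. So runs do not cross, and they meet $\partial P$ only at their ends.

A run with both ends in $V$ is a *chord*. The chords are non-crossing diagonals of $P$. Together with $\partial P$ they form a subdivision $H_0$ with node set $V$.

### Arms

Each vertex $v$ absorbed in $G$ has two *arms*, the edges of $G$ that bound its flat angle. No edge of $G$ enters this angle, so:

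> $(*)$ If the drawing of a subdivision $H$ is contained in that of $G$ and contains both arms of $v$, then $v$ is absorbed in $H$.

An arm is *loose* if it is not contained in $H_0$. For $i=0,1,2$, let $a_i$ be the number of absorbed vertices with exactly $i$ loose arms. Thus $\mu(G)=a_0+a_1+a_2$.

A loose arm of $v$ is the first edge of a run that starts at $v$ and is not a chord. This run contains no other vertex of $P$. Therefore every loose arm joins its vertex to a Steiner point, and no run contains two loose arms. By (2),
$$a_1+2a_2\le\rho-1+f.\tag{3}$$

### Proof of (a)

Put $m=n-2-a_0$. Lemma 3 and $(*)$, applied to $H_0$, give $\rho_0\le m$. Together with (1), this reads
$$\rho_0\le m=\rho+a_1+a_2-s-f.\tag{4}$$
By (3) we get $\rho_0\le2\rho-1-s$, which proves (a) when $s\ge1$. If $s=0$, then $\rho_0=\rho\le2\rho-2$, because $\rho\ge2$ when $P$ is not a triangle. ∎

### Keeping Steiner points

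If a vertex has exactly one loose arm, we call this arm its *spoke*. There are $a_1$ spokes.

**Lemma 4.** *Let $\mathcal L$ be a line system. Suppose that $k$ vertices $v$ each have a spoke lying on a line of $L_v$. Then*
$$\rho_{\mathcal L}\le\rho-f+a_1+a_2-k/2.$$

*Proof.* Call a Steiner point a *hub* if at least three of these $k$ spokes end at it, and let $h$ be the number of hubs. Of the $k$ spokes, keep those that end at hubs. At least $k-2(s-h)$ are kept.

Add the hubs and the kept spokes to $H_0$. A hub that lies on an edge of $H_0$ subdivides that edge. The resulting graph $H$ is plane, because it is a subgraph of $G$ with some straight nodes of degree two suppressed.

The graph $H$ is also 2-connected. Indeed, $H_0$ is 2-connected and stays so when edges are subdivided or added, and each hub off $H_0$ is joined to at least three distinct vertices. So $H$ is a subdivision.

By $(*)$, we have $\mu(H)\ge a_0+k-2(s-h)$. The nodes of $H$ outside $V$ are the $h$ hubs, and each has $w\le2$. Lemma 3 therefore gives a partition of size at most
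$$n-2-\bigl(a_0+k-2(s-h)\bigr)+2h=m-k+2s.$$

This partition is admissible. Each of its Steiner points is a hub. Three spokes at a hub cannot all lie on one line, so the hub is a candidate. Triangulating the faces adds no nodes, so each kept spoke remains an edge and serves as a link.

Thus $\rho_{\mathcal L}\le m-k+2s$. We also have $\rho_{\mathcal L}\le\rho_0\le m$. The average of these two bounds is $m-k/2+s$, which equals the claimed bound by (4). ∎

### Proof of (b)

The spoke of $v$ is collinear with the other arm of $v$, and that arm lies on a chord or on an edge of $P$. So the spoke lies on a line through $v$ and another vertex. Lemma 4 applies with $k=a_1$, and (3) gives
$$\rho_\star\le\rho-f+\frac{a_1+2a_2}{2}\le\rho-f+\frac{\rho-1+f}{2}\le\frac{3\rho-1}{2}.\qquad∎$$

### Proof of (c)

Among the $a_1$ vertices with a spoke, let $b$ have their other arm on an edge of $P$, and let $c=a_1-b$ have it on a chord.

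Each of the latter vertices is an end of a chord, so there are at least $c/2$ chords. Chords are runs that contain no loose arm, so (3) improves to
$$b+\tfrac32c+2a_2\le\rho-1+f.$$

Each of the former vertices has its spoke on the line of an incident edge of $P$. Lemma 4 applies with $k=b$ and gives
$$\rho_e\le\rho-f+\tfrac12b+c+a_2\le\rho-f+\tfrac23(\rho-1+f)\le\frac{5\rho-2}{3}.\qquad∎$$

## 3. Proof of Theorem 2

### The classical recurrence

Let $W=(x_1,\dots,x_N)$ be a cyclic list of $N\ge3$ points, with repetitions allowed. For $i<j<k$, define
$$\operatorname{cost}(i,j,k)=\begin{cases}1&\text{if }x_ix_jx_k\text{ is a counterclockwise triangle,}\\0&\text{if }x_i,x_j,x_k\text{ lie on a common line,}\\\infty&\text{otherwise.}\end{cases}$$

Let $\tau(W)$ be the minimum total cost of a triangulation of an abstract convex polygon with corners $1,\dots,N$. This does not depend on where the cyclic list starts. We have $\tau(W)=D(1,N)$, where
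$$D(i,i+1)=0,\qquad D(i,k)=\min_{i<j<k}\bigl(D(i,j)+D(j,k)+\operatorname{cost}(i,j,k)\bigr).$$
So an optimal triangulation can be found in $O(N^3)$ time.

Two properties follow directly from the definition.

- **Splitting.** If a diagonal $\{i,j\}$ of the abstract polygon splits $W$ into the cyclic lists $W_1=(x_i,\dots,x_j)$ and $W_2=(x_j,\dots,x_i)$, then $\tau(W)\le\tau(W_1)+\tau(W_2)$.
- **Deleting.** If $N\ge4$ and $W'$ arises from $W$ by deleting a point collinear with its two neighbors, then $\tau(W)\le\tau(W')$. This is the case of splitting off a triple of cost 0.

### The algorithm

Fix a line system $\mathcal L$ and build a list $W$ as follows.

1. Walk counterclockwise around $\partial P$, listing the vertices and the candidates on $\partial P$.
2. At each vertex $v$, make an *excursion* $v,p,v$ to every candidate $p$ in the interior of $P$ that lies on a line of $L_v$. Take these candidates in clockwise order around $v$, starting from the edge of $P$ by which we arrived, and break ties arbitrarily.

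Excursions may cross each other and may leave $P$.

**The algorithm runs the recurrence on $W$ and outputs the triples of cost 1 in an optimal triangulation.**

**Lemma 5.** $\tau(W)\le\rho_{\mathcal L}$.

*Proof.* Let $\Gamma$ be the graph of a minimum admissible partition, and choose one link for each interior Steiner point. The chosen links and the edges of $\Gamma$ on $\partial P$ form a cycle with pendant edges. This is a connected spanning subgraph of $\Gamma$ with a single bounded face. Let $W'$ be the boundary walk of that face, with the face on its left.

The walk $W'$ follows $\partial P$ counterclockwise and, at each vertex, goes out and back along the chosen links in clockwise order. So $W'$ arises from $W$ by removing the unused excursions and then the unused boundary candidates. An excursion $v,p,v$ is removed by deleting $p$ and then one copy of $v$. Every deleted point is collinear with its current neighbors, so $\tau(W)\le\tau(W')$.

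Now insert the remaining edges of $\Gamma$ one at a time. Each new edge joins two positions on the boundary walk of a face and divides that walk in two, exactly as in the splitting property. Hence $\tau(W')$ is at most the sum of $\tau$ over the boundary walks of the bounded faces of $\Gamma$.

Each of these $\rho_{\mathcal L}$ walks is a counterclockwise triangle, possibly with extra points on its sides. Deleting the extra points shows that it has $\tau\le1$. ∎

**Lemma 6.** *The output is a partition of $P$ into $\tau(W)$ triangles.*

*Proof.* By Lemma 5, $\tau(W)$ is finite, so no triple of the optimal triangulation is clockwise.

Add up the closed curves $x_i\to x_j\to x_k\to x_i$ over all its triples $i<j<k$. Each diagonal is traversed once in each direction, and so is each excursion segment. What remains is $\partial P$, traversed once counterclockwise.

Take winding numbers about a point $z$ that lies on none of these segments. Collinear triples contribute 0. So the number of output triangles containing $z$ is 1 if $z\in P$, and 0 otherwise. Hence the output triangles have disjoint interiors and their union is $P$. ∎

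### Running time

Let $\ell=\left|\bigcup_vL_v\right|$. Any line contains at most $\ell$ candidates, so
$$N=O\Bigl(n+n\ell+\ell\sum_v|L_v|\Bigr).$$
For the systems defining $\rho_0$, $\rho_e$ and $\rho_\star$, this gives $N=O(n)$, $O(n^2)$ and $O(n^4)$. The recurrence therefore takes $O(n^3)$, $O(n^6)$ and $O(n^{12})$ time.

Building $W$ requires only intersecting pairs of lines, testing each intersection against $P$, and sorting. This fits within the same bounds. Every point of $W$ is a vertex or a candidate, so Theorem 2 follows. ∎

## 4. Two complements to the factor 2

Neither of the following is needed for Theorems 1 and 2.

**The refined inequality.** Da Fonseca [3] also states the factor 2 in the form
$$\rho_0\le2\rho-1-s-\lambda/2,$$
where $\lambda$ is the number of "unproductive rays". This too follows from (2).

In our terms, $\lambda$ is defined as follows. Runs may also be glued straight through a full point, along at most one line for each such point. The resulting segments with both ends in $V$ are still non-crossing diagonals. Let $H_0'$ be the subdivision they form with $\partial P$, and let $q$ be the number of absorbed vertices with an arm not contained in $H_0'$. Let $r$ be the number of ends of the original runs at Steiner points. Then $\lambda=r-q$.

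Every absorbed vertex has an arm not on $\partial P$, since its angle in $P$ is not $\pi$. So it is an end of a run. Counting the ends of runs with (2) gives
$$2q+\lambda=q+r\le2(\rho-1+f).$$
Lemma 3 and $(*)$, applied to $H_0'$, together with (1), now give
$$\rho_0\le n-2-\mu(G)+q=\rho-s-f+q\le2\rho-1-s-\lambda/2.$$

**Tightness (the pinwheels of [3]).** Take $k\ge3$ rays from a point $o$, no two on a common line, with all cyclically consecutive angles less than $\pi$. On the $i$-th ray choose a point $y_i\ne o$ and a farther point $z_i$. The $k$ triangles $oz_iy_{i+1}$, with indices modulo $k$, partition a simple $2k$-gon, so $\rho\le k$.

For generic distances, no three vertices are collinear. A partition without Steiner points then absorbs no vertex, so $\rho_0=2k-2$ by Lemma 3. By Theorem 1(a), $\rho=k$, and equality holds in (a).
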